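\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\vC}{\check{\mathrm{C}}}
\newcommand{\dC}{\check{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega^{\bullet}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

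\begin{document}

\title[A pointwise proof of the chain-level HKR theorem]
{A pointwise proof of the chain-level HKR theorem for matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that an explicit trace map identifies the negative
cyclic complex of global matrix factorizations with the twisted \v{C}ech--de Rham
complex. The statement is checked at one point of the scheme at a time, where it
comes down to the Yoneda lemma and a triangular matrix. The formulas given for this
map and for the Chern character by Chung, Kim and Kim fail when charts overlap. We
give counterexamples and prove corrected formulas under the same hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout, $k$ is a field of characteristic zero, $X$ is a smooth separated
$k$-scheme of finite type, and $w\in\Gamma(X,\cO_X)$ has no nonzero critical value:
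\begin{equation}\tag{$\star$}
 w(x)\ne 0\ \Longrightarrow\ dw(x)\ne 0\qquad\text{for every point }x\in X .
\end{equation}
Gradings are by $\GG=\ZZ/2$; if $w=0$, one may also take $\GG=\ZZ$. A \emph{matrix
factorization} is a graded vector bundle $P$ with a degree $1$ endomorphism
$\delta$ such that $\delta^2=w$.

By a theorem of Efimov \cite{Ef}, the negative cyclic homology of the dg category
of matrix factorizations is the hypercohomology of $(\Om_X[[u]],-dw+ud)$. We call
this identification the Hochschild--Kostant--Rosenberg-type (HKR-type) isomorphism.
The main theorem of Chung, Kim and Kim \cite[Theorem~1.2]{CKK} realizes it by an
explicit cochain map from the negative cyclic complex of the \v{C}ech model to the
\v{C}ech complex of forms. A Chern character formula \cite[Theorem~1.1]{CKK}
follows.

The purpose of this paper is a short proof from first principles. One change in the
statements is unavoidable. \emph{As printed in the arXiv version, both theorems are
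false for coverings with overlapping members}, because the \v{C}ech cup product is
not commutative; see \S\ref{sub: counter}. We keep the hypotheses, the source and
the target of the map, and the conclusions. We correct the formula by evaluating it
in polynomial forms on simplices and integrating afterwards.

\subsection{A Chern character formula via simplicial connections}\label{sub: intro ch}
Let $\fU=\{U_i\}_{i\in I}$ be a finite affine open covering of $X$, with $I$
totally ordered. Equip each matrix factorization $P$ with connections $\nabla_i$ on
the $P|_{U_i}$. A \emph{simplex} is a nonempty subset $\sigma\subseteq I$. Put
$U_\sigma=\bigcap_{i\in\sigma}U_i$, and let
\[ \Lambda_\sigma=k[t_i,dt_i: i\in\sigma]\big/
   \big({\textstyle\sum} t_i-1,\ {\textstyle\sum} dt_i\big) \]
be the algebra of polynomial forms on $\sigma$, with differential $d_\Delta$. Over
$U_\sigma$, with coefficients in $\Lambda_\sigma$, set
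\begin{equation}\label{eqn: R}
 \nabla=\sum_{i\in\sigma}t_i\nabla_i,\qquad R=u\nabla^2+[\nabla,\delta+d_\Delta].
\end{equation}
Integration over the simplices, written $\int$, turns such families into \v{C}ech
cochains. For instance,
\[ \check R:=\Int R=\big(u\nabla_i^2+[\nabla_i,\delta]\big)_i
   +\big(\nabla_i-\nabla_j\big)_{i<j} \]
is the total curvature of \cite{CKK}.

\begin{Thm}\label{thm: ch} {\em (\S\ref{sec: app})}
In the cohomology of $(\vC(\fU,\Om_X)[[u]],\dC-dw+ud)$, the negative cyclic Chern
character of $P$ is
\[ \ch_{HN}(P)=\Int\tr\exp(-R). \]
At $u=0$ it is also represented by $\tr\exp(-\check R)$, computed with the cup
product.
\end{Thm}

For $|I|=1$ this is due to Brown and Walker \cite{BW}. The second assertion says
that the formula of \cite{CKK} is correct in Hochschild homology, where a formula of
this kind goes back to Platt \cite{Pl}.

\subsection{A chain-level HKR-type map}
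We use two dg categories of matrix factorizations. In the \v{C}ech model $D_{\vC}$
of \cite{CKK}, a morphism $Q\to P$ is a \v{C}ech cochain of $\sHom(Q,P)$. In the
Thom--Whitney model $D_{\Th}$, it is a family of elements of
$\sHom(Q,P)(U_\sigma)\ot\Lambda_\sigma$ compatible with passage to faces. On
Hochschild chains of $D_{\Th}$ define
\begin{multline}\label{eqn: tr}
 \tr_\nabla(a_0[a_1|\cdots|a_n])\\
 =\sum_{j_0,\dots,j_n\ge0}\frac{(-1)^J}{(n+J)!}
 \tr\big(a_0R^{j_0}[\nabla,a_1]R^{j_1}\cdots[\nabla,a_n]R^{j_n}\big),
\end{multline}
where $J=\sum j_i$ and each $\nabla$ and $R$ belongs to the object at which it
stands. This is the expression of \cite{BW,CKK}, read with \eqref{eqn: R}. The
explicit $A_\infty$-functor \eqref{eqn: phi} gives a map
$\varphi_*:C(D_{\vC})\to C(D_{\Th})$ of Hochschild complexes.

\begin{Thm}\label{thm: main} {\em (\S\ref{sub: proof})}
The $k[[u]]$-linear map
\[ \Tr_\nabla:=\Int\circ\tr_\nabla\circ\,\varphi_*:\
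 (C(D_{\vC})[[u]],b+uB)\to(\vC(\fU,\Om_X)[[u]],\dC-dw+ud) \]
is a quasi-isomorphism, and it induces the HKR-type isomorphism. The same holds for
$\int\circ\tr_\nabla$ on $C(D_{\Th})[[u]]$.
\end{Thm}

For $|I|=1$ both $\int$ and $\varphi_*$ are identities. Then $\Tr_\nabla$ is exactly
the map of \cite{CKK}, and the theorem is that of Brown and Walker \cite{BW}, who
built on work of Segal \cite{Se}.

\subsection{The need for a correction}\label{sub: counter}
The map of \cite{CKK}, which we denote by $\check{\tr}$, is \eqref{eqn: tr}
evaluated on \v{C}ech cochains with $\check R$ and the cup product. The proof that
it is a cochain map \cite[Appendix~B]{CKK} needs the supertrace to vanish on
commutators, and this fails over a noncommutative algebra.

In the two examples, $w=0$, $\delta=0$ and $I=\{1,2\}$. We write $e_1,e_2,e_{12}$
for the cochains equal to $1$ in the indicated component and to $0$ in the others.
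Thus $e_1e_{12}=e_{12}$, $e_{12}e_1=0$ and $\dC e_1=-e_{12}$.

\begin{example}
Take $X=\mathbb{P}^1$ with its standard covering, $P=\cO_X$ and $\nabla_i=d$. Then
$\check R=0$, and $\check{\tr}$ kills every chain of positive length in
$e_1,e_2,e_{12}$. For $c=e_1[e_{12}]$, the chain $(b+uB)c$ is $e_{12}$ plus such
chains. Hence $\check{\tr}(c)=0$ but $\check{\tr}((b+uB)c)=e_{12}\neq0$. So
$\check{\tr}$ is not a cochain map.
\end{example}

\begin{example}
Take $X=\mathbb{A}^4$ with $U_1,U_2$ nonempty, $P=\cO_X^2$, $\nabla_2=d$ and
\[ \nabla_1=d+\alpha,\qquad
 \alpha=\begin{pmatrix}x_4\,dx_1&dx_2\\ dx_3&-x_4\,dx_1\end{pmatrix}. \]
Then $\check R=u\Phi e_1+\alpha e_{12}$ with $\Phi=d\alpha+\alpha^2$. Put
$\omega=dx_4\,dx_1\,dx_2\,dx_3$. One finds $d\tr(\Phi\alpha)=6\omega$ and
$\tr\Phi^2=4\omega$. The coefficient of $u^2e_{12}$ in
$(\dC+ud)\tr\exp(-\check R)$ is
$\frac12(d\tr(\Phi\alpha)-\tr\Phi^2)=\omega$. So $\tr\exp(-\check R)$ is not a
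cocycle.
\end{example}

\subsection{Comparison with earlier proofs}
The route to the quasi-isomorphism in \cite{Ef,CKK} passes through Hochschild
homology of the second kind. It uses the curved HKR theorem \cite{CT,Se}, invariance
under pseudo-equivalences and the comparison of the two kinds \cite{PP}, and Zariski
descent obtained from Keller's localization theorem \cite{Ke,Ef}. The comparison
rests in turn on Orlov's theorem on singularity categories and on the generation of
the diagonal of $X\times X$ by external products. The route of Preygel \cite{Pr},
recently extended in \cite{KS}, uses Thom--Sebastiani and duality theorems for
ind-coherent sheaves.

Our proof of the quasi-isomorphism uses none of these results, nor Morita
invariance, nor the classical HKR theorem. The observation behind it is that
\eqref{eqn: tr} never differentiates $a_0$. At $u=0$ we may therefore give $a_0$
coefficients in any quasi-coherent sheaf, and noetherian induction reduces the
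problem to residue fields. There the Yoneda lemma collapses the Hochschild complex
to the fibre of one Koszul factorization, on which the trace map is triangular. The
outside inputs are textbook facts on polynomial forms, regular schemes and Koszul
complexes, stated where they are used.

We have not found this argument in the literature, but its ingredients are known.
Testing at residue fields is familiar from Neeman \cite{Ne}. The Koszul
factorization of a point is the main tool of Dyckerhoff \cite{Dy} for isolated
singularities. Finite resolutions by matrix factorizations appear in \cite{EP}. The
connection $\sum t_i\nabla_i$ comes from simplicial Chern--Weil theory \cite{Du}.
Formula \eqref{eqn: tr} is an algebraic JLO character \cite{JLO}, and
\S\ref{sub: cochain} adapts the computation of Getzler and Szenes \cite{GS}; see
\cite{MS} for another twisted version. The functor $\varphi$ is obtained by standard
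homological perturbation from the partition-of-unity homotopy of
\cite[\S\S8--9]{BT}.

\subsection{Outline of the paper}
\S\ref{sec: hoch} fixes notation for Hochschild complexes. \S\ref{sec: mf} contains
the two models and two d\'evissage lemmas. Theorem~\ref{thm: main} is proved in
\S\ref{sec: tr}, the heart of the proof being \S\ref{sub: qis}, and
Theorem~\ref{thm: ch} is deduced in \S\ref{sec: app}. Appendix~\ref{sec: phi}
constructs $\varphi$; it is needed only to return to the \v{C}ech model. We do not
treat the variants with supports or group actions.

\subsection{Conventions}
The Koszul sign rule is in force, $[\ ,\ ]$ is the graded commutator, and $\tr$ is
the supertrace. The sheaf $\Omega^q_X=\Omega^q_{X/k}$ has degree $-q$, the variable
$u$ has degree $2$, and $M[[u]]$ denotes formal power series, taken degreewise.
Categories are replaced by equivalent small ones. Points of $X$ need not be closed.
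We write $P|_x$ for the fibre of $P$ at $x$, and $\kappa(x)$ both for the residue
field and for its direct image under $\Spec\kappa(x)\to X$. Since $X$ is separated,
every morphism from an affine scheme to $X$ is affine, and every $U_\sigma$ is
affine.

\section{Hochschild complexes}\label{sec: hoch}

\subsection{Definitions}
Let $\cA$ be a dg category over a field and $M$ a dg bimodule. We write $\partial$
for their differentials. The Hochschild complex is
\[ C(\cA,M)=\bigoplus_{n\ge0}\ \bigoplus_{P_0,\dots,P_n}
 M(P_1,P_0)\ot\cA(P_2,P_1)[1]\ot\cdots\ot\cA(P_{n+1},P_n)[1], \]
where $P_{n+1}=P_0$, and $C(\cA)=C(\cA,\cA)$. For a chain $c=a_0[a_1|\cdots|a_n]$ of
length $n$, put $\epsilon_i=|a_0|+\dots+|a_i|-i$. The differential is $b=b_1+b_2$,
where
\begin{align*}
 b_1c&=(\partial a_0)[a_1|\cdots|a_n]
   -\sum_{i=1}^n(-1)^{\epsilon_{i-1}}a_0[\cdots|\partial a_i|\cdots],\\
 b_2c&=(-1)^{\epsilon_0}a_0a_1[a_2|\cdots|a_n]
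   +\sum_{i=1}^{n-1}(-1)^{\epsilon_i}a_0[\cdots|a_ia_{i+1}|\cdots]\\
   &\qquad-(-1)^{(|a_n|-1)\epsilon_{n-1}}a_na_0[a_1|\cdots|a_{n-1}].
\end{align*}
The \emph{degenerate} chains are spanned by those with $a_i=1$ for some $i\ge1$. Of
Connes' operator on $C(\cA)$ we need only know that, modulo degenerate chains,
\[ Bc\equiv\sum_{i=0}^n\pm\,1[a_i|\cdots|a_n|a_0|\cdots|a_{i-1}], \]
with the Koszul sign for the degrees $|a_j|-1$.

To define the HKR-type isomorphism one also needs curved dg categories. If the
objects have curvatures $h$, then $b$ acquires the summand
\[ b_0c=\sum_{i=0}^n(-1)^{\epsilon_i}a_0[\cdots|a_i|h|a_{i+1}|\cdots], \]
and $C^{II}(\cA)$ denotes the complex with $\prod_n$ in place of $\bigoplus_n$.

\subsection{Three standard facts}

\begin{lemma}\label{lem: std}
\begin{enumerate}
\item A quasi-isomorphism of bimodules induces one of Hochschild complexes.
\item {\em (Yoneda)} Let $M(Q,P)=G(P)\ot\cA(Q,E)$, where $G$ is a left dg module
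and $E$ is an object. Then $G(E)\to C(\cA,M)$, $v\mapsto v\ot1_E$, is a
quasi-isomorphism.
\item A $k[[u]]$-linear cochain map $M[[u]]\to N[[u]]$ is a quasi-isomorphism if
it is one modulo $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter by length. (2) This is the bar resolution of $G$, evaluated at $E$. The
homotopy is $(v\ot f)[a_1|\cdots|a_n]\mapsto\pm(v\ot1_E)[f|a_1|\cdots|a_n]$.
(3) Solve for a primitive of a cocycle in the cone, one power of $u$ at a time.
\end{proof}

\section{Global matrix factorizations}\label{sec: mf}

\subsection{\v{C}ech and Thom--Whitney models}
Let $A_\sigma$ be the algebra of simplicial cochains on $\sigma$, with the cup
product. It has a basis $e_\tau$ indexed by the faces $\tau\subseteq\sigma$, and
$1=\sum e_i$. By Stokes' theorem,
\[ \Int:\Lambda_\sigma\to A_\sigma,\qquad
   \lambda\mapsto\sum_{\tau\subseteq\sigma}\Big(\int_\tau\lambda\Big)e_\tau, \]
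is a cochain map. It commutes with restriction to faces.

Let $L$ be one of the systems $A$, $\Lambda$, $A\ot\Lambda$. For a quasi-coherent
sheaf $F$, let $\Gamma_L(F)$ consist of the families
$f_\sigma\in F(U_\sigma)\ot_kL_\sigma$ such that $f_\sigma$ and $f_\tau$ have the
same image in $F(U_\sigma)\ot_kL_\tau$ whenever $\tau\subseteq\sigma$. Then
$\Gamma_A(F)=\vC(\fU,F)$ is the ordered \v{C}ech complex, with differential $\dC$.
We put $\Th(F)=\Gamma_\Lambda(F)$.

The objects of $D_{\vC}$ and $D_{\Th}$ are matrix factorizations with connections
$\nabla_i$ on the $U_i$. Every matrix factorization is to occur with at least one
choice of connections. The Hom complexes are $\Gamma_A(\sHom(Q,P))$ and
$\Gamma_\Lambda(\sHom(Q,P))$ respectively, with the total differential $\partial$.

We use the following facts on polynomial forms \cite[\S10]{FHT}. The cohomology of
$\Lambda_\sigma$ is $k$. Every compatible family of forms on the proper faces of
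$\sigma$ extends to $\sigma$. If $\Lambda_\sigma^\circ$ denotes the forms that
restrict to zero on all proper faces, then
$\int:\Lambda^\circ_\sigma\to ke_\sigma$ is a quasi-isomorphism.

\begin{lemma}\label{lem: Th}
The functor $\Th$ is exact and commutes with filtered colimits. For a complex $F$
of quasi-coherent sheaves, $\int:\Th(F)\to\vC(\fU,F)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both sides by the families that vanish on all simplices of dimension $<p$.
This filtration is finite. By the extension property, the graded pieces of $\Th(F)$
are $\bigoplus_{\dim\sigma=p}F(U_\sigma)\ot\Lambda_\sigma^\circ$. All three
assertions hold for these.
\end{proof}

\subsection{D\'evissage}
Call a class of objects of an abelian category \emph{saturated} if it contains $0$,
is closed under filtered colimits and direct summands, and contains the third term
of a short exact sequence whenever it contains two. Such a class contains every
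object with a finite resolution by its members. Our examples arise as follows. Take
a natural transformation between two exact functors to complexes, both commuting
with filtered colimits. The objects at which it is a quasi-isomorphism form a
saturated class.

\begin{lemma}\label{lem: dev}
A saturated class of quasi-coherent sheaves on $X$ that contains every $\kappa(x)$
contains all quasi-coherent sheaves.
\end{lemma}

\begin{proof}
A quasi-coherent sheaf is the union of its coherent subsheaves. So it suffices to
treat a coherent $F\neq0$, and we use noetherian induction on its support $Z$. Let
$x$ be a generic point of $Z$, and let $\tilde F$ be the direct image of $F_x$ under
$\Spec\cO_{X,x}\to X$. As $F_x$ has finite length, $\tilde F$ is a finite iterated
extension of copies of $\kappa(x)$, and so lies in the class. The kernel and
cokernel of $F\to\tilde F$ are supported in $Z$ and vanish at $x$. Their coherent
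subsheaves lie in the class by induction. Hence so do the kernel, the cokernel, the
image, and $F$.
\end{proof}

A \emph{factorization} is a graded quasi-coherent sheaf with a degree $1$
endomorphism $\delta$ such that $\delta^2=w$. Factorizations and closed degree $0$
maps form an abelian category. A sheaf killed by $w$ is a factorization with
$\delta=0$.

\begin{lemma}\label{lem: point}
Suppose that $w(x)=0$. Put $K=\kappa(x)$, and let $\bar x$ be the tautological
$K$-point of $X_K=X\times_k\Spec K$ over $x$. A saturated class of factorizations on
$X_K$ that contains the pullback $P_K$ of every matrix factorization $P$ on $X$ also
contains $\kappa(\bar x)$.
\end{lemma}

\begin{proof}
Let $G$ be a coherent factorization on $X$. On a regular separated noetherian scheme
every coherent sheaf is a quotient of a vector bundle \cite[Expos\'e~II, \S2.2]{SGA}.
So there is a graded surjection $W\to G$ from a vector bundle. It extends to a
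closed surjection from the matrix factorization $W\oplus\delta W$, where $\delta W$
is a shifted copy of $W$ and $\delta(v+\delta v_1)=wv_1+\delta v$. Repeat this with
the kernel. After $\dim X$ steps the kernel is locally free, since $X$ is regular.
Thus $G$ has a finite resolution by matrix factorizations, and $G_K$ lies in the
class.

The sheaf $\kappa(x)$ is a union of coherent sheaves killed by $w$, so $\kappa(x)_K$
lies in the class. It is the direct image of the structure sheaf under the affine
morphism $\Spec(K\ot_kK)\to X_K$. Hence the class contains the direct image of every
finitely generated projective $K\ot_kK$-module. As $k$ has characteristic zero, $K$
is the function field of a smooth variety. So $K\ot_kK$ is a localization of a
smooth $K$-algebra, and it is regular noetherian of finite dimension. Its module $K$
therefore has a finite resolution by finitely generated projectives. The direct
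image of this module is $\kappa(\bar x)$.
\end{proof}

\section{Connections and the trace map}\label{sec: tr}

\subsection{The cochain map}\label{sub: cochain}
In this subsection $\delta^2$ may be arbitrary, and $h=\delta^2-w$ is the curvature
of $(P,\delta)$. For matrix factorizations $h$ and $b_0$ vanish.

\begin{Prop}\label{prop: cochain}
As maps to $\Th(\Om_X)[[u]]$,
\[ (d_\Delta-dw+ud)\circ\tr_\nabla=\tr_\nabla\circ\,(b_0+b_1+b_2+uB). \]
\end{Prop}

\begin{proof}
Everything commutes with restriction to faces, so fix $\sigma$. We work with linear
maps between the modules $(P\ot\Om_X)(U_\sigma)\ot\Lambda_\sigma$ over the
\emph{graded commutative} algebra $\Om_X(U_\sigma)\ot\Lambda_\sigma$. In
particular, $\tr$ kills commutators. Since $\sum t_i=1$, the operator $\nabla$
satisfies the Leibniz rule for $d$. The operator $\delta+d_\Delta$ satisfies it for
$d_\Delta$ and has square $h+w$. Hence $R$ is linear. It is nilpotent, having
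positive form degree on $X$.

For a linear map $a$ write $a'=[\nabla,a]$, $\partial a=[\delta+d_\Delta,a]$ and
$\bD a=\partial a+ua'$. Then
\begin{equation}\label{eqn: Bianchi}
 (d_\Delta+ud)\tr a=\tr\bD a,\quad
 \bD(a')=[R,a]-(\partial a)',\quad \bD R=-h'-dw .
\end{equation}
The first identity holds because, in a local frame, $\bD$ is $d_\Delta+ud$ plus the
commutator with a matrix. The other two follow from the Jacobi identity.

For linear maps $x_0,\dots,x_n$ that compose cyclically, put
\[ \la x_0,\dots,x_n\ra=\int_{s_i\ge0,\ \sum s_i=1}
 \tr\big(x_0e^{-s_0R}x_1e^{-s_1R}\cdots x_ne^{-s_nR}\big)\,ds_1\cdots ds_n . \]
The integrand is a polynomial in the $s_i$, and $\prod s_i^{j_i}/j_i!$ has integral
$1/(n+J)!$. So for $c=a_0[a_1|\cdots|a_n]$ we have
$\tr_\nabla(c)=\la a_0,a_1',\dots,a_n'\ra$. This vanishes on degenerate chains. The
bracket has three properties.
\begin{enumerate}
\item[(a)] It is invariant under cyclic permutations, with the Koszul sign.
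\item[(b)] $\sum_{i=0}^n\la x_0,\dots,x_i,1,x_{i+1},\dots,x_n\ra
 =\la x_0,\dots,x_n\ra$. Indeed, inserting $1$ after $x_i$ multiplies the integrand
 by $s_i$.
\item[(c)] For $1\le i\le n$,
\[ \la\dots,[R,x_i],\dots\ra
 =\la\dots,x_{i-1}x_i,\dots\ra-\la\dots,x_ix_{i+1},\dots\ra, \]
 where for $i=n$ the last term is read cyclically, using (a). Indeed,
 $\int_0^se^{-rR}[R,x]e^{-(s-r)R}dr=xe^{-sR}-e^{-sR}x$.
\end{enumerate}
Now use \eqref{eqn: Bianchi}, the Leibniz rule, and Duhamel's formula
$\bD e^{-sR}=-\int_0^se^{-rR}(\bD R)e^{-(s-r)R}dr$. They show that
$(d_\Delta+ud)\tr_\nabla(c)$ equals
\begin{align*}
 &\la\partial a_0,a_1',\dots,a_n'\ra
   -\sum_{i=1}^n(-1)^{\epsilon_{i-1}}\la a_0,a_1',\dots,(\partial a_i)',\dots,a_n'\ra\\
 &\quad+\sum_{i=0}^n(-1)^{\epsilon_i}
   \la a_0,a_1',\dots,a_i',\,h'+dw,\,a_{i+1}',\dots,a_n'\ra\\
 &\quad+u\la a_0',a_1',\dots,a_n'\ra\\
 &\quad+\sum_{i=1}^n(-1)^{\epsilon_{i-1}}\la a_0,a_1',\dots,[R,a_i],\dots,a_n'\ra .
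\end{align*}
The first line is $\tr_\nabla(b_1c)$. The second is
$\tr_\nabla(b_0c)+dw\wedge\tr_\nabla(c)$ by (b), since moving $dw$ to the front
cancels the sign. The third is $u\tr_\nabla(Bc)$ by (a) and (b). Expand the fourth by
(c). Its two extreme terms are the images of the two extreme terms of $b_2c$. The
others combine in pairs, through
\[ (-1)^{\epsilon_i}a_i'a_{i+1}-(-1)^{\epsilon_{i-1}}a_ia_{i+1}'
   =(-1)^{\epsilon_i}(a_ia_{i+1})' . \]
So the fourth line is $\tr_\nabla(b_2c)$.
\end{proof}

\subsection{The quasi-isomorphism}\label{sub: qis}
In this subsection $u=0$ and $D=D_{\Th}$. For a quasi-coherent sheaf $F$, consider
the bimodule $M_F(Q,P)=\Th(\sHom(Q,P)\ot F)$. At $u=0$ neither \eqref{eqn: tr} nor
the proof of Proposition~\ref{prop: cochain} applies a connection to $a_0$. Both
therefore remain valid for $a_0\in M_F$, and give a cochain map
\[ \tau_F:C(D,M_F)\to(\Th(\Om_X\ot F),d_\Delta-dw). \]
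For $F=\cO_X$ it is $\tr_\nabla$ modulo $u$.

\begin{Thm}\label{thm: qis}
The map $\tau_F$ is a quasi-isomorphism for every $F$.
\end{Thm}

\begin{proof}
Both sides are exact in $F$ and commute with filtered colimits. By
Lemma~\ref{lem: dev} we may assume $F=\kappa(x)$. Put $K=\kappa(x)$ and
$\sigma=\{j:x\in U_j\}$, and fix $i\in\sigma$. For a vector bundle $W$ we have
$\Th(W\ot\kappa(x))=W|_x\ot_k\Lambda_\sigma$. Evaluation at the vertex $i$ is a
quasi-isomorphism $\mathrm{ev}:\Lambda_\sigma\to k$.

Suppose first that $w(x)\ne0$. Composition with $\delta_P/2w(x)$ contracts
$M_F(Q,P)$, so the source of $\tau_F$ is acyclic. The target is quasi-isomorphic to
$(\Om_X|_x,-dw(x))$, which is acyclic by $(\star)$.

Now let $w(x)=0$, and let $\bar x\in X_K$ be as in Lemma~\ref{lem: point}. Choose an
affine neighbourhood $V\subseteq(U_i)_K$ of $\bar x$ on which the ideal of $\bar x$
is generated by a regular sequence $y_1,\dots,y_m$. Let $D_V$ be the $K$-linear dg
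category of matrix factorizations on $V$ with a connection, that is, our model for
the covering of $V$ by itself. Its Hochschild complexes are formed over $K$. Taking
the component at the vertex $i$ and pulling back to $V$ is a dg functor $D\to D_V$
that respects connections.

Since $w(x)=0$, the fibres $P|_{\bar x}$ are complexes. So
$L(Q,P)=\Hom_K(Q|_{\bar x},P|_{\bar x})$ is a bimodule over $D_V$, and hence over
$D$. Let $\tau$ be the map $\tau_{\kappa(\bar x)}$ for $V/K$. We have a commutative
diagram
\[ \begin{CD}
 C(D,M_{\kappa(x)}) @>{\mathrm{ev}}>> C(D,L) @>{\rho}>> C(D_V,L)\\
 @V{\tau_{\kappa(x)}}VV @. @VV{\tau}V\\
 \Th(\Om_X\ot\kappa(x)) @>{\mathrm{ev}}>> \Om_X|_x @= \Om_{V/K}|_{\bar x}
\end{CD} \]
in which $\rho$ is induced by $D\to D_V$ and the maps $\mathrm{ev}$ are
quasi-isomorphisms. It remains to treat $\rho$ and $\tau$.

\smallskip
\noindent\emph{The map $\rho$.} For a factorization $G$ on $X_K$, define bimodules
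over $D$ and $D_V$ by
\begin{align*}
 N_G(Q,P)&=P|_x\ot_K\Th(\sHom(Q_K,G)),\\
 N^V_G(Q,P)&=P|_{\bar x}\ot_K\Hom_V(Q,G|_V),
\end{align*}
where $\Th$ refers to the pulled-back covering. Restriction to the vertex $i$ and to
$V$ gives $\rho_G:C(D,N_G)\to C(D_V,N_G^V)$. The $G$ for which $\rho_G$ is a
quasi-isomorphism form a saturated class.

Let $G=E_K$ with $E\in D$. Then $N_G(Q,P)=P|_x\ot_kD(Q,E)$ and
$N^V_G(Q,P)=P|_{\bar x}\ot_KD_V(Q,E_K|_V)$. By Lemma~\ref{lem: std}(2),
$v\mapsto v\ot1$ is a quasi-isomorphism from $E|_x$ to both the source and the target
of $\rho_G$, and $\rho_G(v\ot1)=v\ot1$. So $E_K$ lies in the class. By
Lemma~\ref{lem: point}, so does $\kappa(\bar x)$. But $\rho_{\kappa(\bar x)}$ is the
quasi-isomorphism $\mathrm{ev}:C(D,N_{\kappa(\bar x)})\to C(D,L)$ followed by $\rho$.
Hence $\rho$ is a quasi-isomorphism.

\smallskip
\noindent\emph{The map $\tau$.} Write $w=\sum y_jw_j$ on $V$, with all $w_j=0$ if
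$w=0$. Let $E\in D_V$ be the Koszul factorization. It is the exterior algebra over
$\cO_V$ on generators $\xi_1,\dots,\xi_m$ of degree $-1$, with the trivial
connection, and
\[ \delta=\sum_j\Big(y_j\frac{\partial}{\partial\xi_j}+w_j\xi_j\Big),\qquad
   R=\sum_j\Big(dy_j\frac{\partial}{\partial\xi_j}+dw_j\,\xi_j\Big). \]
Let $\varpi:E\to\kappa(\bar x)$ be the closed surjection that kills all $y_j$ and
$\xi_j$.

For $Q\in D_V$, the complex $\Hom_V(Q,\ker\varpi)$ is acyclic. Indeed, the only part
of its differential that lowers the $\xi$-degree is the Koszul differential
$\sum y_j\partial/\partial\xi_j$. This is exact, because the sequence $(y_j)$ is
regular and $Q$ is projective. So the lowest component of a cocycle can be removed by
subtracting a coboundary, and after $m+1$ steps nothing is left.

Thus $\varpi$ induces a quasi-isomorphism of bimodules
$P|_{\bar x}\ot_KD_V(Q,E)\to L(Q,P)$. By Lemma~\ref{lem: std}(1) and (2),
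\[ E|_{\bar x}\to C(D_V,L),\qquad v\mapsto v\ot\varpi, \]
is a quasi-isomorphism. Its composite with $\tau$ sends $v$ to
$\tr((v\ot\varpi)e^{-R})=\pm\varpi(e^{-R}v)$. Each factor $R$ raises the form degree
by one and lowers the $\xi$-degree by at most one. Therefore
\[ \xi_{j_1}\cdots\xi_{j_p}\ \longmapsto\
   \pm\,dy_{j_1}\cdots dy_{j_p}+(\text{forms of degree}>p). \]
The $dy_j$ are a basis of $\Omega^1_{V/K}|_{\bar x}$, because $\bar x$ is a
$K$-rational point. So the composite is bijective, and $\tau$ is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{sub: proof}
The passage between the two models is formal. It is carried out in
Appendix~\ref{sec: phi}.

\begin{Prop}\label{prop: phi}
There is an explicit quasi-isomorphism $\varphi_*:(C(D_{\vC}),b)\to(C(D_{\Th}),b)$.
It preserves degenerate chains and commutes with $B$ modulo them. It commutes with
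restriction to open subsets, and it fixes every chain whose entries are global sheaf
homomorphisms.
\end{Prop}

Since $\tr_\nabla$ kills degenerate chains, Propositions~\ref{prop: cochain}
and~\ref{prop: phi} show that both maps of Theorem~\ref{thm: main} are cochain maps.
Modulo $u$ they are quasi-isomorphisms, by Theorem~\ref{thm: qis} for $F=\cO_X$,
Lemma~\ref{lem: Th} and Proposition~\ref{prop: phi}. By Lemma~\ref{lem: std}(3) they
are quasi-isomorphisms.

It remains to compare them with the HKR-type isomorphism. We recall its definition
from \cite{Ef}, in the form given in \cite[\S3.3]{No}. For $U\subseteq X$ open, let
$\mathrm{qmf}(U)$ be the curved dg category of pairs $(P,\delta)$ on $U$ with
$\delta^2$ arbitrary, whose morphisms are global sheaf homomorphisms. Let
$\mathrm{mf}(U)$ be the full subcategory of matrix factorizations, and let $D(U)$ be
either model for the covering $\{U\cap U_i\}$. The object $(\cO_U,0)$ has the curved
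algebra $(\cO(U),-w)$ as its endomorphisms. The inclusions give a chain of presheaves
of mixed complexes
\begin{multline*}
 C(D(U))\leftarrow C(\mathrm{mf}(U))\to C^{II}(\mathrm{qmf}(U))\\
 \leftarrow C^{II}(\cO(U),-w)\xrightarrow{\ I_{\mathrm{HKR}}\ }(\Om_X(U),-dw,d),
\end{multline*}
where $I_{\mathrm{HKR}}(a_0[a_1|\cdots|a_n])=\frac1{n!}a_0\,da_1\cdots da_n$. The
HKR-type isomorphism is obtained by sheafifying, applying $\mathbb{R}\Gamma(X,-)$,
adjoining $u$, and following the chain from $C(D(X))[[u]]$, with the backward arrows
inverted.

It is enough to let $U$ run over $X$ and its affine open subsets. We may let all
objects carry connections on the $U\cap U_i$, every choice being allowed, since this
replaces each category by an equivalent one. On $(\cO_U,0)$ we take $\nabla_i=d$.

Now map each term of the chain, with $u$ adjoined, to
$\vC(\{U\cap U_i\},\Om_X)[[u]]$. On the first term use the map of
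Theorem~\ref{thm: main}. On the next three use $\int\circ\tr_\nabla$. It vanishes in
length $n>\dim X$, so it extends to $C^{II}$, and it is a cochain map by
Proposition~\ref{prop: cochain}. On the last term use the inclusion of forms as
\v{C}ech $0$-cochains.

These maps are natural in $U$, and they commute with the four arrows. For the first
arrow this is the last assertion of Proposition~\ref{prop: phi}. For the second and
third it is clear. For the fourth, note that $\nabla=d$ and $R=0$ on $(\cO_U,0)$, so
that \eqref{eqn: tr} is $I_{\mathrm{HKR}}$. Apply $\mathbb{R}\Gamma$ to this
commutative diagram. The last map becomes the usual identification of hypercohomology
with \v{C}ech cohomology, so the first induces the HKR-type isomorphism. \qed

\section{Application to the Chern character}\label{sec: app}

\subsection{Proof of Theorem~\ref{thm: ch}}
The categorical Chern character of $P$ is the class of $1_P$ in the normalized
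negative cyclic complex. It is thus represented by a cocycle congruent to $1_P$
modulo degenerate chains. By definition, $\ch_{HN}(P)$ is its image under the
HKR-type isomorphism. Theorem~\ref{thm: main} gives
\[ \ch_{HN}(P)=\Tr_\nabla(1_P)=\Int\tr\exp(-R). \]

\subsection{The case $u=0$}
For the second assertion, set $u=0$ and work in
$\Gamma_{A\ot\Lambda}(\sHom(P,P)\ot\Om_X)$, with total differential $\partial$. The
element $\eta=\sum_i(e_i-t_i)\nabla_i$ is $\cO_X$-linear because $\sum(e_i-t_i)=0$,
and $\partial\eta=\check R-R$. Hence $R_s=R+s\,\partial\eta$ satisfies
$\partial R_s=-dw$, by \eqref{eqn: Bianchi}. Duhamel's formula then gives
\[ \frac{d}{ds}e^{-R_s}
   =-(\partial-dw)\int_0^1e^{-rR_s}\,\eta\,e^{-(1-r)R_s}\,dr . \]
The supertrace commutes with $\partial$. This needs only $\tr[\delta,a]=0$, which
holds since $\delta$ has coefficient $1$ in $A\ot\Lambda$. So
$\tr e^{-\check R}-\tr e^{-R}$ is a coboundary. Finally apply the cochain map
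$A_\sigma\ot\Lambda_\sigma\to A_\sigma$, $a\ot\lambda\mapsto a\cdot\int\lambda$. It
shows that $\tr e^{-\check R}-\int\tr e^{-R}$ is a coboundary in
$(\vC(\fU,\Om_X),\dC-dw)$. \qed

\appendix

\section{Proof of Proposition~\ref{prop: phi}}\label{sec: phi}

\subsection{A contraction}
Adjoin to $A_\sigma$ an element $e_\emptyset$ of degree $-1$ with
$\dC e_\emptyset=1$. As a complex, the result is a shift of the exterior algebra on
the vertices of $\sigma$, and $\dC$ is multiplication by their sum. The contractions
$\iota_i$ satisfy $[\dC,\iota_i]=1$.

Tensor with $\Lambda_\sigma$, and let $\partial$ be the total differential. The
operator $\iota=\sum t_i\iota_i$ has square zero. The operator
$[\partial,\iota]=1+\sum dt_i\,\iota_i$ is unipotent and commutes with $\partial$ and
$\iota$. So $\tilde H=\iota\,[\partial,\iota]^{-1}$ satisfies $[\partial,\tilde H]=1$
and $\tilde H^2=0$, and it kills $e_\emptyset\Lambda_\sigma$. For
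$z\in A_\sigma\ot\Lambda_\sigma$ write
\[ \tilde Hz=H(z)+e_\emptyset\,\pi(z),\qquad
   H(z)\in A_\sigma\ot\Lambda_\sigma,\quad\pi(z)\in\Lambda_\sigma . \]
Identify $\Lambda_\sigma$ with $1\ot\Lambda_\sigma$. Taking components, we get
\begin{equation}\label{eqn: H}
 [\partial,H]=1-\pi,\quad[\partial,\pi]=0,\quad H^2=\pi H=0,\quad H(1)=0,\quad\pi(1)=1.
\end{equation}
The maps $H$ and $\pi$ are right $\Lambda_\sigma$-linear and commute with restriction
to faces. So they act on the Hom complexes $\Gamma_{A\ot\Lambda}(\sHom(Q,P))$ of a dg
category that contains both $D_{\vC}$ and $D_{\Th}$. There they satisfy
\eqref{eqn: H} and are right linear over $D_{\Th}$.

\subsection{The functor}
For composable morphisms $a_1,\dots,a_n$ of $D_{\vC}$, $n\geq 1$, define a morphism
of $D_{\Th}$ by
\begin{equation}\label{eqn: phi}
 \varphi[a_1|\cdots|a_n]=\pi\big(a_1H(a_2H(\cdots H(a_n)\cdots))\big).
\end{equation}
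Consider multilinear functions on composable words $[a_1|\cdots|a_n]$, $n\ge0$, with
values in the larger category; the letters have degrees $|a_i|-1$. They form a dg
algebra under convolution. Its differential, again written $\partial$, is induced by
$\partial$ and by the bar differential, whose components are $[a]\mapsto-[\partial a]$
and $[a_1|a_2]\mapsto(-1)^{|a_1|-1}[a_1a_2]$. Let $\theta$ send $[a]$ to $a$ and all
other words to zero. It has degree $1$, and $\partial\theta=\theta^2$.

Define $g$ recursively by $g=1+H(\theta g)$, so that $\varphi=\pi(\theta g)$. Put
$z=\theta g-\partial g$. Then $\partial(\theta g)=\theta z$, and \eqref{eqn: H} gives
$\partial g=\theta g-\varphi-H(\theta z)$. In other words,
\[ z=\varphi+H(\theta z). \]
This equation determines $z$, by induction on the length of words. By right
linearity $g\varphi$ solves it too. Hence $z=g\varphi$, and
\[ \partial\varphi=\pi(\theta g\varphi)=\varphi^2 . \]
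This says that $\varphi$ is an $A_\infty$-functor $D_{\vC}\to D_{\Th}$, equal to the
identity on objects.

If $a$ is a global sheaf homomorphism, left multiplication by $a$ commutes with $H$
and $\pi$ up to sign. So \eqref{eqn: H} shows that
\begin{equation}\label{eqn: unit}
 \varphi[a]=a,\qquad \varphi[\cdots|a|\cdots]=0\ \text{ on words of length}\ge2 .
\end{equation}

\subsection{The map on Hochschild chains}
Let $\varphi_*$ be the usual map induced by an $A_\infty$-functor
\cite[\S3.4]{Sh}. To describe it, regard $c=a_0[a_1|\cdots|a_n]$ as a cyclic word in
letters of degrees $|a_i|-1$. Cut it at a nonempty set of its $n+1$ gaps, and list
the blocks $\beta_0,\dots,\beta_r$ in cyclic order, with $a_0$ in $\beta_0$. Then
\[ \varphi_*c=\sum_{\text{cuttings}}\pm\,
   \varphi(\beta_0)[\varphi(\beta_1)|\cdots|\varphi(\beta_r)], \]
with the Koszul sign of the rotation. In these terms $-b$ is the cyclic extension of
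the bar differential. So $b\varphi_*-\varphi_*b$ is a sum over cuttings with one
marked block, to which $\partial\varphi-\varphi^2$ is applied, and it vanishes.

By \eqref{eqn: unit}, $\varphi_*$ fixes chains of global homomorphisms and preserves
degenerate chains. For the same reason, $\varphi_*Bc$ and $B\varphi_*c$ are both
congruent to the sum of $\pm1[\varphi(\beta_j)|\cdots|\varphi(\beta_{j-1})]$ over all
cuttings and all choices of a first block $\beta_j$. Compatibility with restriction
to open subsets is clear.

Finally, $\int\circ\,\pi:A_\sigma\to A_\sigma$ preserves degrees and commutes with
restriction to faces, so it multiplies each $e_\tau$ by a scalar. It fixes $1$ and
commutes with $\dC$, so all these scalars are $1$. By Lemma~\ref{lem: Th}, the linear
part $a\mapsto\pi(a)$ of $\varphi$ is therefore a quasi-isomorphism on Hom complexes.
Filtering by length shows that $\varphi_*$ is a quasi-isomorphism. \qed

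\begin{thebibliography}{SGA6}

\bibitem[BT]{BT} R. Bott and L. Tu, \emph{Differential forms in algebraic topology},
Graduate Texts in Math. 82, Springer, 1982.

\bibitem[BW]{BW} M. K. Brown and M. E. Walker, \emph{A Chern--Weil formula for the
Chern character of a perfect curved module}, J. Noncommut. Geom. 14 (2020);
arXiv:1806.08484.

\bibitem[CT]{CT} A. C\u{a}ld\u{a}raru and J. Tu, \emph{Curved $A_\infty$ algebras and
Landau--Ginzburg models}, New York J. Math. 19 (2013).

\bibitem[CKK]{CKK} K. Chung, B. Kim and T. Kim, \emph{A chain-level HKR-type map and
a Chern character formula}, arXiv:2109.14372.

\bibitem[Du]{Du} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic
classes of flat bundles}, Topology 15 (1976).

\bibitem[Dy]{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix
factorizations}, Duke Math. J. 159 (2011); arXiv:0904.4713.

\bibitem[Ef]{Ef} A. I. Efimov, \emph{Cyclic homology of categories of matrix
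factorizations}, Int. Math. Res. Not. (2018); arXiv:1212.2859.

\bibitem[EP]{EP} A. I. Efimov and L. Positselski, \emph{Coherent analogues of matrix
factorizations and relative singularity categories}, Algebra Number Theory 9 (2015);
arXiv:1102.0261.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem[GS]{GS} E. Getzler and A. Szenes, \emph{On the Chern character of a
theta-summable Fredholm module}, J. Funct. Anal. 84 (1989).

\bibitem[JLO]{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum
$K$-theory I. The Chern character}, Comm. Math. Phys. 118 (1988).

\bibitem[Ke]{Ke} B. Keller, \emph{On the cyclic homology of ringed spaces and
schemes}, Doc. Math. 3 (1998).

\bibitem[KS]{KS} A. Kundu and B. Sreedhar, \emph{A Hochschild--Kostant--Rosenberg type
theorem for coherent matrix factorizations}, arXiv:2609.30018.

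\bibitem[MS]{MS} V. Mathai and D. Stevenson, \emph{On a generalized
Connes--Hochschild--Kostant--Rosenberg theorem}, Adv. Math. 200 (2006);
arXiv:math/0404329.

\bibitem[Ne]{Ne} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[No]{No} V. Nordstr\"om, \emph{On the map induced on Hochschild homology of
matrix factorization categories by the inclusion of a divisor}, arXiv:2402.10070.

\bibitem[Pl]{Pl} D. Platt, \emph{Chern character for global matrix factorizations},
arXiv:1209.5686.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Hochschild (co)homology of
the second kind I}, Trans. Amer. Math. Soc. 364 (2012); arXiv:1010.0982.

\bibitem[Pr]{Pr} A. Preygel, \emph{Thom--Sebastiani and duality for matrix
factorizations}, arXiv:1101.5834.

\bibitem[Se]{Se} E. Segal, \emph{The closed state space of affine Landau--Ginzburg
B-models}, J. Noncommut. Geom. 7 (2013).

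\bibitem[SGA6]{SGA} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des
intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer,
1971.

\bibitem[Sh]{Sh} N. Sheridan, \emph{Formulae in noncommutative Hodge theory},
J. Homotopy Relat. Struct. 15 (2020); arXiv:1510.03795.

\end{thebibliography}

\end{document}
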